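\documentclass[11pt]{article}
\usepackage[american]{babel}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{theorem}
\theoremstyle{change}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fact}[Thm]{Fact}
{\theorembodyfont{\rmfamily}
\newtheorem{Rem}[Thm]{Remark}
}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\newcommand{\proof}{\par\medskip\rm\emph{Proof. }}
\newcommand{\qed}{\ \hglue 0pt plus 1filll $\Box$}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ch}{\mathrm{Ch}(\partial X)}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SL}{\mathrm{SL}}
\begin{document}

\title{{\bf Chamber transitive actions at infinity\\ of Euclidean buildings}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an unbounded group $G$ of automorphisms of an irreducible Euclidean building $X$ which is
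transitive on the chambers of $\partial X$ realizes, on bounded sets, all canonical isometries between
overlapping apartments and all reflections along thick walls. If $X$ is thick and simplicial and $G$
preserves types, then $G$ is Weyl transitive on $X$. No local compactness is needed, and transitivity at
infinity can be relaxed to a Baire category condition. The result implies the theorem of
Kramer--Schillewaert on strongly transitive actions, extends a lemma of Burger--Mozes to every rank, and
removes cocompactness from the Caprace--Monod characterization of Bruhat--Tits buildings.
\end{abstract}

\section*{Introduction}

We show that transitivity on the chambers at infinity of a Euclidean building $X$ already forces a high degree
of transitivity inside $X$. The spherical building $\partial X$ is always formed with respect to the complete
apartment system. An action on a simplicial building is \emph{Weyl transitive} if it is transitive on the
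ordered pairs of chambers at any given Weyl distance. For simplicial buildings our result reads as follows.

\medskip\noindent\textbf{Theorem A}
{\em Let $G$ be a group of type-preserving automorphisms of a thick simplicial Euclidean building $X$, and suppose
that $G$ is transitive on the chambers of $\partial X$. Then $G$ is Weyl transitive on $X$ if and only if
it has unbounded orbits on every irreducible factor of $X$. In particular, if $X$ is irreducible, then either
$G$ fixes a vertex or $G$ is Weyl transitive.}

\medskip
For closed groups acting on locally finite trees this is due to Burger and Mozes \cite[Lemma 3.1.1]{BM}.
The earlier results in higher rank assume more. Caprace and Ciobotaru \cite[Theorem 1.1]{CC} in the locally
compact case, and Kramer and Schillewaert \cite{KS} in general, start from a strongly transitive action on
$\partial X$, that is, from transitivity on \emph{pairs of opposite} chambers, and deduce strong transitivity on $X$.
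The same hypothesis is made by Ciobotaru, M\"uhlherr and Rousseau in their work on masures \cite{CMR}.
Caprace and Monod \cite[Corollary E]{CM} do consider transitivity on single chambers, but they require $X$ to be
locally finite and the action to be cocompact. We derive Theorem A from the next result, in which $X$ need not be discrete or
metrically complete. The set of chambers of $\partial X$ carries the cone topology.

\medskip\noindent\textbf{Theorem B}
{\em Let $G$ be a group of automorphisms of a Euclidean building $X$, with unbounded orbits on every irreducible
factor. Suppose that $G$ is transitive on the chambers of $\partial X$ or, more generally, that all $G$-orbits of
chambers of $\partial X$ are dense and that one of them is not meager. Then $G$ acts coboundedly on $X$
and contains an element that translates a regular geodesic line. Moreover, each of the following maps agrees on any given
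bounded subset of its domain with some element of $G$.

(i) The isometry $A\to A'$ fixing $A\cap A'$, where $A$ and $A'$ are apartments such that $A\cap A'$ has nonempty interior in $A$.

(ii) The reflection of an apartment along a thick wall.}

\medskip
In the locally finite case we obtain the Burger--Mozes criterion in every rank. The last assertion below is
\cite[Corollary E]{CM} with `cocompact' weakened to `noncompact'.

\medskip\noindent\textbf{Corollary C}
{\em Let $X$ be a thick irreducible locally finite simplicial Euclidean building and let $G\subseteq\Aut(X)$ be a closed
noncompact subgroup, not necessarily type-preserving, which is transitive on the chambers of $\partial X$. Then the
type-preserving subgroup of $G$ is strongly transitive on $X$. If $\dim X\geq2$, then $X$ is a Bruhat--Tits building.}

\medskip
Theorem B also gives back the main result of \cite{KS}, which is the case of the next statement where $Z$ is a point.

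\medskip\noindent\textbf{Corollary D}
{\em Let $X=Y\times Z$ be a Euclidean building with thick boundary, where $Z$ is the product of those irreducible
factors that are Euclidean cones, and let $W_0$ be its spherical Weyl group. Let $G$ be a group of automorphisms that is
strongly transitive on $\partial X$. Given an apartment $A=A_Y\times A_Z$ and a chamber $c\in\partial A$, let $B$ be the stabilizer
of $c$, let $T$ be the point-wise stabilizer of $\partial A$, and let $V$ consist of the elements of $B$ having a fixed point in $A$.

Then $B/TV$ is an abelian group of exponent dividing $|W_0|$, and $G$ induces on $A$ the reflection along each thick wall of
the form $M\times A_Z$. If $Z$ is a point, or if $Y$ is thick and simplicial and $G$ preserves the types in $Y$, then
$B=TV$ and $G$ induces the reflections along all thick walls of $A$.}

\medskip
It was left open in \cite[Remark 2.6]{KS} whether the last two conclusions hold for all products $Y\times Z$. Both can fail,
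see \ref{Final}. There we also give examples that satisfy the hypotheses of Theorem B and are not strongly transitive at infinity.

\section{The setting.}

We follow Parreau \cite{Par} for Euclidean buildings, and use \cite{AB} and \cite{BH} for simplicial buildings
and CAT$(0)$ spaces. The spherical Weyl group $W_0$ of $X$ acts on $\RR^m$ without nonzero fixed vectors.
We fix a closed fundamental cone $C\subseteq\RR^m$ and call its interior points \emph{regular}. For $v\in C$ we put
$v^*=-w_0v\in C$, where $w_0\in W_0$ is the longest element.
We take $W_0\ltimes\RR^m$ as the affine Weyl group and use the maximal atlas of \emph{charts} $\psi:\RR^m\to X$. An
\emph{automorphism} is an isometry that permutes the charts. This includes the automorphisms considered in \cite{KS} and the
type-preserving automorphisms of simplicial buildings. Actions need not be faithful.

The irreducible components of $W_0$ give a decomposition $X=X_1\times\cdots\times X_\ell$ into
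\emph{irreducible factors}, and automorphisms act factor by factor. A wall $M$ which divides an apartment into half-apartments $H_1,H_2$ is
\emph{thick} if it bounds a third half-apartment $H_3$ such that $H_1\cup H_3$ and $H_2\cup H_3$ are apartments.
An action is \emph{cobounded} if $X$ lies in a bounded neighborhood of an orbit.
For $x,y\in X$ we let $\kappa(x,y)$ be the unique $v\in C$ for which some chart maps $0$ to $x$ and $v$ to $y$.

\begin{Fact}\label{Basic}
We use the following standard properties, see \cite[Sections 1 and 2]{Par}.

(i) The space $X$ is CAT$(0)$, and every geodesic segment, ray or line lies in an apartment. Two opposite chambers of $\partial X$ lie in
the boundary of exactly one apartment. For $x\in X$ and a chamber $c\in\partial X$ there is exactly one Weyl chamber $S(x,c)$ with tip $x$
and boundary $c$.

(ii) The germs of Weyl chambers with tip $x$ are the chambers of a spherical building, in which each apartment through $x$ determines an apartment.
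In particular, each germ at $x$ has an opposite in every apartment through $x$. If $S,S'$ are Weyl chambers with tip $x$, then
some apartment contains $S$ and the germ of $S'$. If their germs are opposite, then some apartment contains $S\cup S'$.

(iii) The map $\kappa$ is $1$-Lipschitz in each variable.
\end{Fact}
For (iii), note that $\kappa(x,\cdot)$ is the retraction centered at a germ at $x$, followed by the folding $\RR^m\to C$, and that
$\kappa(y,x)=\kappa(x,y)^*$. From (ii) we get a \emph{gluing property}: if $\psi,\psi'$ are charts such that $\psi(C)$ and $\psi'(C)$ have the
same tip and germ, then there is a chart that agrees with $\psi$ on $-C$ and with $\psi'$ on $C$.
We use without comment that local geodesics in $X$ are geodesics, and that asymptotic rays satisfy
$d(r(s),r'(s))\leq d(r(0),r'(0))$.

We fix a base point $o\in X$. All charts that map $C$ onto $S(x,c)$ have the same restriction
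$\phi_{x,c}:C\to S(x,c)$, and we write $\phi_c=\phi_{o,c}$. Then $g\phi_{x,c}=\phi_{gx,gc}$ for automorphisms $g$, and
$\phi_{x,c}(v)=\phi_c(u+v)$ if $x=\phi_c(u)$. The \emph{cone topology} on the set $\Ch$ of chambers at infinity has as a basis the sets
\[
\{c'\in\Ch\mid \phi_{c'}=\phi_c\text{ on }Q\},\qquad c\in\Ch,\quad Q\subseteq C\text{ bounded}.
\]
A unit speed geodesic has the form $s\mapsto\psi(s\theta)$ for a chart $\psi$ and a unique unit vector $\theta\in C$, its \emph{type}.
It is \emph{regular} if $\theta$ is regular. The reversed geodesic has type $\theta^*$, and asymptotic rays have the same type.
We denote by $r_\xi$ the ray from $o$ to $\xi\in\partial X$, and by $\partial_\theta X$ the set of points at infinity of type $\theta$.
On $\partial_\theta X$ we use the ultrametric $e^{-L(\xi,\eta)}$, where $L(\xi,\eta)$ is the length of the common part of $r_\xi$ and $r_\eta$.
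It is complete, since the rays of a Cauchy sequence stabilize on every bounded interval. Each chamber contains one point of
type $\theta$, which gives an equivariant surjection $p_\theta:\Ch\to\partial_\theta X$.

\begin{Fact}\label{Fixed}
The following results are needed only in \ref{Existence}.

(i) A Euclidean building $X$ embeds in a metrically complete Euclidean building $\hat X$ of the same type, its ultrapower. Charts of $X$ are
charts of $\hat X$, and actions by automorphisms extend to $\hat X$ \cite[Lemma 4.4]{Str}. The space $\hat X$ has finite geometric
dimension \cite[Section 6.1]{KL}.

(ii) An automorphism of a metrically complete Euclidean building fixes a point or translates a geodesic line \cite[Corollaire 4.2]{Par}.

(iii) If every element of a finitely generated group of automorphisms of a Euclidean building has a fixed point, then the group has a
fixed point \cite[Theorem B]{Sch}.

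(iv) In a complete CAT$(0)$ space of finite geometric dimension, if a downward directed family of nonempty closed convex sets has empty intersection, then
the boundaries of these sets have a common point \cite[Theorem 1.1]{CL}.
\end{Fact}
Statement (iii) comes from a recent preprint of Schillewaert. The condition on flat factors imposed there is automatic for automorphisms in our sense.
We use \ref{Fixed} only to prove coboundedness, so for cobounded actions Theorem B does not depend on it.

\section{The proofs.}

The first three lemmata are variants of well-known facts, compare \cite[Section 4]{KL}. We prove them in the form in which they are used.

\begin{Lem}\label{Branching}
For each unit vector $\theta\in C$ there is a constant $K=K(\theta)=K(\theta^*)$ with the following property. If $r,r':[0,L]\to X$ are geodesics of
type $\theta$ with $r(0)=r'(0)$ and $d(r(L),r'(L))\leq D$, then $r(s)=r'(s)$ for $0\leq s\leq L-KD$.

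\proof
Let $1/K$ be the smallest nonzero value of $|w\theta-\theta|$, for $w\in W_0$. Let $s$ be the last time at which $r$ and $r'$ agree, and suppose
that $s<L$. By \ref{Basic}(ii) there is an apartment containing $r([s,s+\varepsilon])$ and $r'([s,s+\varepsilon])$ for some $\varepsilon>0$. Hence
$d(r(s+\varepsilon),r'(s+\varepsilon))\geq\varepsilon/K$, and convexity of the metric gives $D\geq(L-s)/K$.
\qed
\end{Lem}
Thus if $r_\xi$ and $r_\eta$ agree up to time $L$, then the rays from $x$ to $\xi$ and $\eta$ agree up to time $L-2Kd(o,x)$. The topology
of $\partial_\theta X$ is therefore independent of $o$, and automorphisms act on it by homeomorphisms.

\begin{Lem}\label{Topology}
Let $c,c'\in\Ch$, let $v\in C$ be regular and put $x=\phi_c(v)$.

(i) If $\phi_{c'}(v)=x$, then $\phi_{c'}=\phi_c$ on $C\cap(v-C)$.

(ii) If $S(x,c')$ and $S(x,c)$ have the same germ, then $\phi_{c'}=\phi_c$ on $C\cap(v-C)$.

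(iii) The maps $p_\theta$ are continuous and open. For regular $\theta$ they are homeomorphisms, and hence $\Ch$ is a Baire space.

\proof
(i) The Weyl chambers $S(o,c)$ and $S(o,c')$ share the regular segment $[o,x]$, so they have the same germ. Extend $\phi_c$ to a chart $\psi$.
By gluing, some chart $\psi'$ agrees with $\psi$ on $-C$ and with $\phi_{c'}$ on $C$. The Weyl chambers $\psi(v-C)$ and $\psi'(v-C)$
have the same tip and the same boundary, whence $\psi=\psi'$ on $v-C$.

(ii) The segment $[o,x]$ followed by $s\mapsto\phi_{x,c'}(sv)$ is a local geodesic. It is thus a ray from $o$ to a point of $c'$. So
$\phi_{c'}(v)=x$ and (i) applies.

(iii) Continuity is clear. Given a bounded set $Q\subseteq C$, choose $v$ such that $Q\subseteq v-C$. The points $\eta\in\partial_\theta X$ for which
$[x,\eta)$ and $[x,p_\theta(c))$ share an initial segment form a neighborhood of $p_\theta(c)$. For such an $\eta$ there is an apartment containing
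$[x,\eta)$ and the germ of $S(x,c)$. Let $S(x,c')$ be the Weyl chamber in this apartment with that germ. Then $p_\theta(c')=\eta$, and
$\phi_{c'}=\phi_c$ on $Q$ by (ii). So $p_\theta$ is open. If $\theta$ is regular, then $p_\theta$ is bijective.
\qed
\end{Lem}

\begin{Lem}\label{Merging}
For each $D\geq0$ there is $u\in C$ such that $C$ contains the closed $D$-ball around $u$ and the following holds.
If $d(o,y)\leq D$ and $c\in\Ch$, then there is $\tau\in\RR^m$ with $|\tau|\leq D$ and
\[\phi_{y,c}(v)=\phi_c(v+\tau)\quad\text{for all }v\in u+C.\]

\proof
Let $\theta$ be a regular unit vector and put $u=L\theta$, where $L>2KD$ is so large that the ball lies in $C$. Extend $\phi_c$ to a chart $\psi$ with
image $A$, and put $r(s)=\phi_{y,c}(s\theta)$. Then $d(r(L),\psi(u))\leq D$. Let $q$ be the ray from $r(L)$ that is asymptotic to
$s\mapsto\psi(u-s\theta)$. We have $d(q(L),o)\leq D$ and thus $d(q(L),y)\leq2D$. By \ref{Branching}, $q$ shares an initial segment with
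$s\mapsto r(L-s)$. Therefore $q$ and $r|_{[L,\infty)}$ form a line. Its ends are interior points of opposite chambers of $\partial A$, so it lies
in $A$ by \ref{Basic}(i). Hence $\phi_{y,c}(u)=\phi_c(u+\tau)$ with $|\tau|\leq D$, and the claim follows.
\qed
\end{Lem}

We say that an automorphism $t$ has \emph{type} $\theta$ if there are $\lambda>0$, $\xi_+\in\partial_\theta X$ and $\xi_-\in\partial_{\theta^*}X$
such that the distances $d(t^{\pm n}o,r_{\xi_\pm}(n\lambda))$ are bounded for $n\geq0$. Then $t^{-1}$ has type $\theta^*$. An automorphism that
translates a line of type $\theta$ in the positive direction has type $\theta$. With a view to Corollary C, we work with the following
conditions on a group $G$ of automorphisms.
\begin{itemize}
\item[(H1)] $G$ has unbounded orbits on every irreducible factor and fixes no point of $\partial X$.
\item[(H2)] If $G$ contains an element of type $\theta$, then all $G$-orbits in $\partial_\theta X$ are dense.
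\item[(H3)] There are $N\geq0$, a chamber $c_0$ and a nonempty open set $U_0\subseteq\Ch$ which is contained in the closure of $Fc_0$, where
$F=\{f\in G\mid d(o,fo)\leq N\}$.
\end{itemize}
The dynamics of hyperbolic elements were brought into this subject in \cite{CC}. The finite set in the next lemma is our substitute for compactness
of the boundary. A similar device for linear groups appears in \cite{AMS}.

\begin{Lem}\label{Contraction}
Let $t\in G$ have type $\theta$, with $\xi_\pm$ and $\lambda$ as above.

(i) For each $D\geq0$ and each neighborhood $U\subseteq\partial_\theta X$ of $\xi_+$ there is an $n$ such that $t^n\eta\in U$ whenever some line from
$\xi_-$ to $\eta$ passes within distance $D$ of $o$.

(ii) If (H2) holds and if $U\subseteq\partial_\theta X$ is open and nonempty, then there is a finite set $E\subseteq G$ such that
every point of $\partial_\theta X$ is moved into $U$ by some element of $E$.

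\proof
(i) We may assume that $D$ also bounds the distances $d(t^{\pm n}o,r_{\xi_\pm}(n\lambda))$. Let $q$ be a line from $\xi_-$ to $\eta$ with
$d(q(0),o)\leq D$. Then $d(q(-n\lambda),t^{-n}o)\leq2D$. So the ray $s\mapsto t^nq(s-n\lambda)$ starts within distance $2D$ of $o$, and at time $n\lambda$
it is within distance $2D$ of $r_{\xi_+}(n\lambda)$. Hence $d(r_{t^n\eta}(n\lambda),r_{\xi_+}(n\lambda))\leq4D$. By \ref{Branching} these two rays agree
up to time $n\lambda-4KD$.

(ii) By (H2), applied to $t$ and $t^{-1}$, the orbits of $\xi_+$ and $\xi_-$ are dense. Let $\psi$ be a chart with $\psi(0)=o$. For each $w\in W_0$ choose
$g_w\in G$ such that $r_{g_w\xi_-}$ shares an initial segment with $s\mapsto\psi(sw\theta^*)$. Let $\eta=p_\theta(c)$ be any point of $\partial_\theta X$.
For some $w$, the Weyl chambers $S(o,c)$ and $\psi(wC)$ have opposite germs. Then $r_\eta$ and $r_{g_w\xi_-}$ form a line. So there is a line from $\xi_-$ to
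$g_w^{-1}\eta$ through $g_w^{-1}o$. Choose $g\in G$ with $g\xi_+\in U$, and let $n$ be given by (i) for $g^{-1}U$ and $D=\max_wd(o,g_wo)$.
Then $E=\{gt^ng_w^{-1}\mid w\in W_0\}$ is as required.
\qed
\end{Lem}

\begin{Lem}\label{Existence}
If (H1) holds, then for each $i$ the group $G$ contains an element whose type has a nonzero component in the summand of $\RR^m$ belonging to $X_i$.

\proof
We first show that a ray $r$ in $\hat X$ which starts at $o$ and stays at bounded distance from $X$ lies in $X$. Let $\theta$ be its type and choose
$x_n\in X$ with $d(x_n,r(n))\leq D$. Then $|\kappa(o,x_n)-n\theta|\leq D$. If $S(o,c_n)\subseteq X$ contains $x_n$, we have therefore
$d(\phi_{c_n}(n\theta),r(n))\leq2D$. By \ref{Branching}, applied in $\hat X$, the ray $r$ lies in $X$ up to time $n-2KD$. This holds for all $n$, as claimed.
The same argument applies to $X_i$.

Suppose that every element of $G$ has bounded orbits on $X_i$. Then every element fixes a point of $\hat X_i$. By \ref{Fixed}(iii), each finitely generated
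subgroup has bounded orbits on $X_i$, and hence a nonempty fixed point set in the closure $\overline{X_i}\subseteq\hat X_i$. These sets have
empty intersection by (H1). By \ref{Fixed}(iv), $G$ fixes a point at infinity of $\overline{X_i}$. By the first paragraph this point lies in
$\partial X_i\subseteq\partial X$, contrary to (H1).

So some $t\in G$ has unbounded orbits on $X_i$. By \ref{Fixed}(ii) it translates a line in $\hat X$, and the $i$-th component of the type $\theta$ of this line is not zero.
The rays from $o$ to the two ends of the line stay at bounded distance from $\langle t\rangle o$, so they lie in $X$. Thus $t$ has type $\theta$.
\qed
\end{Lem}

\begin{Lem}\label{Cobounded}
If (H1)--(H3) hold, then $G$ acts coboundedly.

\proof
The function $\rho(x)=d(x,Go)$ is $G$-invariant and $1$-Lipschitz. As $gr_\eta$ and $r_{g\eta}$ are asymptotic, we have
\begin{equation}\label{Compare}
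|\rho(r_{g\eta}(s))-\rho(r_\eta(s))|\leq d(o,go)
\end{equation}
for all $g\in G$, $\eta\in\partial X$ and $s\geq0$.
Let $t\in G$ have type $\theta$ and put $\xi_0=p_\theta(c_0)$. By \ref{Topology}(iii), the set $U=p_\theta(U_0)$ is open and lies in the closure of $F\xi_0$.
Let $E$ be as in \ref{Contraction}(ii). Given $\eta\in\partial_\theta X$ and $s\geq0$, there is $e\in E$ with $e\eta\in U$, and then there is $f\in F$ with
$r_{e\eta}(s)=r_{f\xi_0}(s)$. Two applications of (\ref{Compare}) give
\[
|\rho(r_\eta(s))-\rho(r_{\xi_0}(s))|\leq N+\max_{e\in E}d(o,eo).
\]
For $\eta=\xi_+$ the function $\rho\circ r_\eta$ is bounded. Hence there is one constant $R_\theta$ that bounds $\rho$ on all rays of type $\theta$ issuing from $o$,
and thus on all those issuing from $Go$. Suppose that the segment from $x$ to $y$ has type $\theta$. We extend it to a ray and compare this with the asymptotic rays from the points
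of $Go$. This yields
\begin{equation}\label{Step}
\rho(y)\leq\rho(x)+R_\theta.
\end{equation}

Let $\theta_1,\ldots,\theta_\ell$ be the types provided by \ref{Existence}. The irreducible summands of $\RR^m$ are pairwise non-isomorphic $W_0$-modules, so
the vectors $w\theta_i$ span $\RR^m$. Since $\sum_{w\in W_0}w\theta_i=0$, every vector is even a nonnegative linear combination of them.
Every point of $X$ lies in an apartment with $o$, and can therefore be reached from $o$ by at most $\ell|W_0|$ consecutive segments whose types are among the $\theta_i$.
By (\ref{Step}), $\rho$ is bounded.
\qed
\end{Lem}
For locally finite buildings the next lemma is \cite[Theorem 1.2]{CC}. The proof there uses compactness, which we replace by the finiteness of $W_0$.

\begin{Lem}\label{Regular}
Every cobounded group $G$ of automorphisms of $X$ contains an element that translates a regular line.

\proof
If $[x,y]$ is regular, then all Weyl chambers with tip $x$ containing $y$ have the same germ $\gamma(x,y)$. If $[x,y]$ and $[y,z]$ are regular and
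$\gamma(y,x)$ is opposite $\gamma(y,z)$, then by \ref{Basic}(ii) some chart maps $-u,0,v$ to $x,y,z$, with regular $u,v\in C$. In this situation we have therefore
\begin{equation}\label{Add}
\kappa(x,z)=\kappa(x,y)+\kappa(y,z)\quad\text{and}\quad\gamma(z,x)=\gamma(z,y).
\end{equation}

Choose $D$ such that every closed $D$-ball meets $Go$, a regular unit vector $\theta$, and a chart $\psi$ with $\psi(0)=o$. Let $L>2KD$ be so large that the closed $D$-ball
around $L\theta$ consists of regular vectors. For $w\in W_0$ pick $g_w\in G$ with $d(g_wo,\psi(Lw\theta))\leq D$. Then $|\kappa(o,g_wo)-L\theta|\leq D$, so
$[o,g_wo]$ and $[o,g_w^{-1}o]$ are regular. If $g_wo\in S(o,c)$, then $d(\phi_c(L\theta),\psi(Lw\theta))\leq2D$. By \ref{Branching},
$\gamma(o,g_wo)$ is thus the germ of $\psi(wC)$.

It follows that there is a map $\pi:W_0\to W_0$ such that $\gamma(o,g_{\pi(w)}o)$ is opposite $\gamma(o,g_w^{-1}o)$ for all $w$. Since $W_0$ is finite, $\pi$ has a periodic
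orbit $w_1,w_2,\ldots$, say of period $k$. Put $x_0=o$ and $x_j=g_{w_1}\cdots g_{w_j}o$. The germs $\gamma(x_j,x_{j-1})$ and $\gamma(x_j,x_{j+1})$ are opposite for all $j\geq1$, so
(\ref{Add}) and induction give $\kappa(o,x_j)=\sum_{i\leq j}\kappa(o,g_{w_i}o)$. For $t=g_{w_1}\cdots g_{w_k}$ the vector $\kappa(o,to)$ is therefore regular, and
$d(o,t^no)=nd(o,to)$ for all $n\geq0$. The segments $t^n[o,to]$, for $n\in\ZZ$, form the required line.
\qed
\end{Lem}
Now we can place a copy of any Weyl chamber deep inside a Weyl chamber at $o$, with control over the direction of the latter.

\begin{Lem}\label{Insertion}
Assume (H1)--(H3). Let $\psi$ be a chart, let $U\subseteq\Ch$ be open and nonempty, and let $a\in C$. Then there are $h\in G$, $c\in U$ and $b\in a+C$ such that
\[h\psi(v)=\phi_c(b+v)\quad\text{for all }v\in C.\]

\proof
By \ref{Cobounded} there is $D_0$ such that every closed $D_0$-ball meets $Go$, and by \ref{Regular} the group $G$ has an element of regular type. By
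\ref{Contraction}(ii) and \ref{Topology}(iii) there is a finite set $E\subseteq G$ such that every chamber is moved into $U$ by some element of $E$.
Let $u$ be given by \ref{Merging} for $D=D_0+\max_{e\in E}d(o,eo)$. Put $y=\psi(-a-u)$ and let $c'$ be the boundary of $\psi(C)$. Choose $g\in G$ with $d(gy,o)\leq D_0$, and then
$e\in E$ with $c=egc'\in U$. For $h=eg$ we have $d(hy,o)\leq D$. Hence there is $\tau$ with $|\tau|\leq D$ and
\[h\psi(v)=\phi_{hy,c}(a+u+v)=\phi_c(a+u+\tau+v)\]
for all $v\in C$. As $u+\tau\in C$, we may take $b=a+u+\tau$.
\qed
\end{Lem}
We call two charts $\psi,\psi'$ \emph{equivalent} if for every bounded set $\Omega\subseteq\RR^m$ there is $g\in G$ with $g\psi=\psi'$ on $\Omega$. This is an equivalence relation.
Condition (H3) will allow us to match two charts up to an unknown translation. We cancel this translation by means of a second copy of the first chart.
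The resulting element is a commutator, as in the cancellation arguments of \cite[Proposition 2.3]{KW} and \cite[Lemma 2.3]{KS}.

\begin{Lem}\label{Main}
If (H1)--(H3) hold, then any two charts $\psi,\psi'$ that agree on a nonempty open set are equivalent.

\proof
Let $\Omega\subseteq\RR^m$ be bounded and let $\Omega'$ be its closed $2N$-neighborhood. We first find $g\in G$ with $g\psi=\psi'$ on $\Omega$ in the special case where
$\psi=\psi'$ near $0$ and $\Omega'\subseteq C$.

Let $u$ be given by \ref{Merging} for $D=2N$. By \ref{Insertion} there are $h_1\in G$, $c_1\in U_0$ and $b_1\in u+C$ with $h_1\psi(v)=\phi_{c_1}(b_1+v)$ for $v\in C$.
Choose a bounded set $Q\subseteq C$ containing $b_1+\Omega'$, so large that
\[U_1=\{c\in\Ch\mid\phi_c=\phi_{c_1}\text{ on }Q\}\subseteq U_0.\]
Let $a\in u+C$ be regular with $Q\subseteq a-C$. A second application of \ref{Insertion} gives $h_2\in G$, $c_2\in U_1$ and $b_2\in a+C$ with
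$h_2\psi(v)=\phi_{c_2}(b_2+v)$ for $v\in C$. Let $c_2'$ be the boundary of $h_2\psi'(C)$. This Weyl chamber has the same tip and germ as $h_2\psi(C)$.
By \ref{Topology}(ii), the maps $\phi_{c_2'}$ and $\phi_{c_2}$ agree on $Q$ and at $b_2$. Hence $c_2'\in U_1$, and $h_2\psi'(v)=\phi_{c_2'}(b_2+v)$ for $v\in C$.

By (H3) there are $f,f'\in F$ such that $\phi_{fc_0}=\phi_{c_2}$ and $\phi_{f'c_0}=\phi_{c_2'}$ on $Q\cup(b_2+\Omega')$. For $v\in\Omega'$ we now have
\begin{align*}
\phi_{fc_0}(b_1+v)&=h_1\psi(v),&\phi_{fc_0}(b_2+v)&=h_2\psi(v),\\
\phi_{f'c_0}(b_1+v)&=h_1\psi(v),&\phi_{f'c_0}(b_2+v)&=h_2\psi'(v).
\end{align*}
The element $k=f'f^{-1}$ satisfies $d(o,ko)\leq2N$. By \ref{Merging} there is $\tau$ with $|\tau|\leq2N$ and
\[k\phi_{fc_0}(v)=\phi_{ko,f'c_0}(v)=\phi_{f'c_0}(v+\tau)\quad\text{for all }v\in u+C.\]
Let $z\in\Omega$. Then $z-\tau\in\Omega'\subseteq C$, so we may substitute $v=b_j+z-\tau$ for $j=1,2$. This gives
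\[kh_1\psi(z-\tau)=h_1\psi(z)\quad\text{and}\quad kh_2\psi(z-\tau)=h_2\psi'(z).\]
Therefore $g=(h_2^{-1}kh_2)(h_1^{-1}kh_1)^{-1}$ satisfies $g\psi=\psi'$ on $\Omega$. This settles the special case.

Next suppose that $\psi=\psi'$ on $-C$, and let $\Omega$ be any bounded set. Choose a regular $a\in C$ with $a+\Omega'\subseteq C$. The special case applies to the charts
$v\mapsto\psi(v-a)$ and $v\mapsto\psi'(v-a)$ and the set $a+\Omega$. So $\psi$ and $\psi'$ are equivalent. Composing with $w_0$, we see that charts which agree on $C$ are equivalent as well.
In general we may assume after a translation that $\psi=\psi'$ near $0$. By gluing there is a chart that agrees with $\psi$ on $-C$ and with $\psi'$ on $C$, and it is equivalent to both.
\qed
\end{Lem}
\emph{Proof of Theorem B.}
Since $\Ch$ is a Baire space, the transitive case is contained in the more general one. As $p_\theta$ is a continuous equivariant surjection, all orbits in every $\partial_\theta X$ are dense.
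This gives (H2). It also gives (H1), because $\partial_\theta X$ is a metric space with more than one point. A non-meager orbit $Gc_0$ is the union of the countably many sets
$\{fc_0\mid f\in G,\ d(o,fo)\leq N\}$, for $N\in\mathbb N$. One of them is somewhere dense, which is (H3). (For trees, Baire's theorem is already used in \cite{BM}.)

From here on we use only (H1)--(H3). The first two assertions are \ref{Cobounded} and \ref{Regular}, and (i) is \ref{Main}.
For (ii), let $A=H_1\cup H_2$ and $H_3$ be as in the definition of a thick wall $M$. Consider the isometries
\[A\longrightarrow H_1\cup H_3\longrightarrow H_2\cup H_3\longrightarrow A\]
which fix $H_1$, $H_3$ and $H_2$, respectively. Their composite fixes $M$ and exchanges $H_1$ with $H_2$, so it is the reflection along $M$.
Each of the three maps is covered by (i).
\qed

\medskip\noindent
\emph{Proof of Theorem A.}
A Weyl transitive group is cobounded, so it has unbounded orbits on every factor. Conversely, if $G$ has unbounded orbits on every factor, then Theorem B applies.
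Let $\alpha:A\to A'$ be a type-preserving isomorphism between apartments, and let $A''$ be an apartment that contains a chamber of $A$ and a chamber of $A'$.
Then $\alpha$ is the composite of a map $A\to A''$ as in (i), an element of the affine Coxeter group of $A''$, and a map $A''\to A'$ as in (i). The Coxeter group is generated by
reflections along walls of the simplicial structure, and these walls are thick. Hence $\alpha$ agrees on each bounded set with an element of $G$.
Two pairs of chambers with the same Weyl distance are related by such an $\alpha$, so $G$ is Weyl transitive.

If $G$ has bounded orbits on $X$, then it fixes a point by the Bruhat--Tits fixed point theorem. Being type-preserving, it then fixes a vertex.
\qed

\medskip\noindent
\emph{Proof of Corollary C.}
The type-preserving subgroup $G_0\unlhd G$ is closed and of finite index. It is thus noncompact and has unbounded orbits. We verify (H1)--(H3) for $G_0$.
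There are finitely many $G_0$-orbits in $\Ch$. They are $\sigma$-compact, and $G$ permutes them transitively by homeomorphisms. By Baire's theorem they are all open.
This gives (H3) as before. By \ref{Topology}(iii), the $G_0$-orbits in each $\partial_\theta X$ are open as well.

Every nonempty open set $U\subseteq\Ch$ contains a chamber opposite a given chamber $c$. Indeed, let $c'\in U$ have maximal gallery distance from $c$. If $c'$ is not opposite $c$, then
$c'$ has a panel all of whose other chambers are farther from $c$. Take an apartment containing $S(o,c')$ and in it a thick wall parallel to this panel, far from $o$ on the side of $c'$.
Replacing the half-apartment beyond this wall by a third one, we obtain another chamber on the panel which still lies in $U$. This is a contradiction.

In particular, every $G_0$-orbit in $\Ch$ contains two opposite chambers, so $G_0$ fixes no point of $\partial X$ and (H1) holds. Let $t\in G_0$ have type $\theta$.
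By the previous paragraph, every $G_0$-orbit in $\partial_\theta X$ contains a point that is joined to $\xi_-$ by a line. By \ref{Contraction}(i) it meets the open set $G_0\xi_+$.
So $G_0$ is transitive on $\partial_\theta X$, and (H2) holds.

The two preceding proofs now show that every type-preserving isomorphism $\alpha:A\to A'$ of apartments agrees on each ball in $A$ with an element of $G_0$.
For a given ball, these elements form a compact set. Intersecting these sets over an exhaustion of $A$ by balls, we find an element of $G_0$ that induces $\alpha$ (compare \cite{Kr}).
So $G_0$ is strongly transitive. In particular $\Aut(X)$ is cocompact on $X$ and transitive on $\Ch$. For $\dim X\geq2$ these two properties imply
that $X$ is a Bruhat--Tits building \cite[Corollary E]{CM}.
\qed

\medskip\noindent
\emph{Proof of Corollary D.}
We take $o\in A$ and identify $A$ with $\RR^m$ by the chart extending $\phi_c$. By \ref{Merging}, each $b\in B$ acts on some translate of $C$ as the translation by a vector $\beta(b)$;
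see also \cite[Lemma 2.2]{KS}. The map $\beta:B\to\RR^m$ is a homomorphism with kernel $V$, and $T$ acts on $A$ as the translation group $\beta(T)$.
Hence $TV\unlhd B$ and $B/TV\cong\beta(B)/\beta(T)$. The group $\beta(T)$ is $W_0$-invariant, because the stabilizer of $A$ normalizes $T$.

Assume first that $Z$ is a point. Suppose that $G$ has bounded orbits on a factor $X_i$. Then $G$ fixes a point $p$ in the completion of $X_i$. All apartments of $X_i$ have the same distance from $p$, since
$G$ permutes them transitively. Their union is dense, so this distance is $0$. Thus $p$ lies in every apartment and $X_i$ is a Euclidean cone, which we have excluded.
So Theorem B applies.

An element that translates a regular line acts as a translation on the unique apartment containing this line. By strong transitivity it has a conjugate in $T$ which translates towards $c$.
In particular there is $t\in T$ with $\beta(t)\in C$ regular. We claim:
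\begin{quote}
$(*)$ If $g\in G$ acts on a nonempty open subset of $A$ as the translation by $\tau$, then $\tau\in\beta(T)$.
\end{quote}
Replacing $g$ by $t^ng$ for large $n$, we may assume that $\tau\in C$ is regular. For $x$ in the open set, the segments $g^j[x,x+\tau]$, $j\in\ZZ$, form a local geodesic and hence a regular line.
So $g$ has a conjugate in $T$ which translates by $\tau$, and $(*)$ follows.

By $(*)$ we have $\beta(B)=\beta(T)$, that is, $B=TV$. Let $\sigma$ be the reflection along a thick wall of $A$. By Theorem B some $g\in G$ agrees with $\sigma$ on a ball.
Let $h\in G$ stabilize $A$ and act on $\partial A$ like $\sigma$. Then $h\sigma$ is a translation of $A$, and by $(*)$, applied to $hg$, it is induced by an element of $T$. Hence $\sigma$ is induced by an element of $G$.

Now let $Z$ be arbitrary. As $\partial Z$ is thick, the cone $Z$ has a unique tip, which is fixed by $G$. So $\beta(B)$ consists of translations parallel to $A_Y$, and the point-wise stabilizer $G'$
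of $\partial A_Z$ fixes $A_Z$ point-wise. Both $G$ and $G'$ are strongly transitive on $\partial Y$. The first case, applied to the action of $G'$ on $Y$, provides the reflections along the thick walls $M\times A_Z$.

Let $\tau\in\beta(B)$. By the first case, applied to the action of $G$ on $Y$, some element of $G$ acts on $A_Y$ as the translation by $\tau$. So if $M\subseteq A_Y$ is a thick wall, then so is $M+\tau$.
The product of the reflections along $M+\tau$ and $M$ is the translation by $\tau-\sigma\tau$, where $\sigma\in W_0$ is their linear part. Since $\partial Y$ is thick, every wall of $A_Y$ is parallel to a thick wall.
The reflections in $W_0$ belonging to $Z$ fix $\tau$. Hence $\tau-\sigma\tau\in\beta(T)$ for all reflections $\sigma\in W_0$. From
$\tau-\sigma w\tau=(\tau-\sigma\tau)+\sigma(\tau-w\tau)$ we get inductively that $\tau-w\tau\in\beta(T)$ for all $w\in W_0$. Summing over $w$ gives $|W_0|\tau\in\beta(T)$.

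Finally, suppose that $Y$ is thick and simplicial and that $G$ preserves its types. An element of $G$ that stabilizes $A_Y$ then acts on it through the affine Coxeter group, and all of this group is induced by $G'$.
So $\tau\in\beta(T)$ in the previous paragraph, and $B=TV$. A thick wall $M\subseteq A_Z$ contains the tip. Hence some element of $G$ stabilizes $A$ and acts on $A_Z$ as the reflection along $M$.
After multiplication by a suitable element of $G'$ it acts trivially on $A_Y$, and then it induces the reflection along $A_Y\times M$.
\qed

\begin{Rem}\label{Final}
Our hypothesis is strictly weaker than the one in \cite{KS}, in every rank. Let $n\geq2$, let $p\neq q$ be primes, and let $R\subseteq\QQ_p$ be the valuation ring of some extension of the
$q$-adic valuation of $\QQ$ to the field $\QQ_p$. The group $G=\SL_n(R)$ contains $\SL_n(\ZZ[1/p])$, so it has unbounded orbits on the Bruhat--Tits building $X$ of $\SL_n(\QQ_p)$.
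Finitely generated torsion-free $R$-modules are free. Hence every flag in $\QQ_p^n$ is adapted to a basis of $R^n$, and $G$ is transitive on $\Ch$.
On the other hand, $G$ preserves the relative position of the reductions of two flags modulo the maximal ideal of $R$, and opposite flags may or may not have opposite reductions.
So $G$ is not strongly transitive on $\partial X$. This also shows that Weyl transitivity in Theorem A cannot be improved to strong transitivity for the complete apartment system,
and that $G$ has to be closed in Corollary C.

The same building illustrates the other hypotheses. The group $\SL_n(\ZZ_p)$ is transitive on $\Ch$ but bounded. A Borel subgroup is cobounded and has an open orbit in $\Ch$, but it is not
Weyl transitive, so the density assumption in Theorem B cannot be omitted. For $n=4$, the unbounded group $\mathrm{Sp}_4(\QQ_p)$ is transitive on the vertices of $\partial X$ of one type and is not cobounded.
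So chambers cannot be replaced by vertices.

The question in \cite[Remark 2.6]{KS} about cone factors has a negative answer. Let $Y$ be the $3$-regular tree with edges of length $1$, and let $Z$ be the Euclidean cone over three points.
We view $X=Y\times Z$ as a building with affine Weyl group $\{\pm1\}^2\ltimes\ZZ^2$. Let $\varepsilon:\Aut(Y)\to\{\pm1\}$ record the action on the bipartition of $Y$, and put
\[G=\{(g,\pi)\in\Aut(Y)\times\mathrm{Sym}(3)\mid\varepsilon(g)=\mathrm{sign}(\pi)\}.\]
The group $\Aut(Y)$ is $2$-transitive on $\partial Y$ and contains a translation of length $1$ along each line. Therefore $G$ is strongly transitive on the thick building $\partial X$.
The elements of $T$ have $\pi=1$, whereas $B$ contains elements for which $\pi$ is a transposition. Thus $\beta(T)=2\ZZ\times0$ and $\beta(B)=\ZZ\times0$, and $TV$ has index $2$ in $B$.
An element inducing the reflection along the thick wall $A_Y\times\{\text{tip}\}$ would have $\varepsilon(g)=1$ and $\mathrm{sign}(\pi)=-1$, so $G$ contains no such element.
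\end{Rem}

\end{document}
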